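\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sct}{\mathfrak{S}}
\newcommand{\dbar}{\bar\partial}

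\begin{document}
\title{Steklov eigenvalues of curvilinear polygons:\\ A short proof of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levitin, Parnovski, Polterovich and Sher proved that the Steklov eigenvalues of a curvilinear polygon agree, up to an error tending to zero, with the frequencies of a quantum graph determined by the side lengths and the angles. We give a short self-contained proof. The main difficulty is to show that the quasimodes miss no eigenvalue and that the indices agree. We settle this by one determinant estimate, which rests on the fact that the nonzero Steklov eigenvalues are the reciprocal singular values of integration along the boundary, acting on harmonic functions of finite energy. All angles in $(0,2\pi)$ are treated alike.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}
Let $\Omega\subset\mathbb C$ be a bounded simply connected Lipschitz domain of perimeter $L$. The Steklov problem asks for harmonic functions with $\partial_nu=\lambda u$ on the boundary. In weak form,
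\begin{equation}\label{eq:steklov}
\int_\Omega\nabla u\cdot\nabla\varphi=\lambda\int_{\partial\Omega}u\varphi\,\dr s\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
We write $0=\lambda_1<\lambda_2\le\dots\to\infty$ for the eigenvalues, and choose real eigenfunctions $u_m$ whose traces are an orthonormal basis of $L^2(\partial\Omega)$. For smooth $\Omega$, the $\lambda_m$ differ by $O(m^{-\infty})$ from the eigenvalues of the disk of perimeter $L$ \cite{Ro}. Corners produce corrections of order one, which were identified in \cite{LPPS}.

\subsection{Curvilinear polygons. Quasi-eigenvalues}
A \emph{curvilinear polygon} $\cP$ is a Jordan domain bounded by $n$ arcs $I_1,\dots,I_n$, of class $C^3$ up to their endpoints. The side $I_j$ has length $\ell_j$ and meets $I_{j+1}$ at the vertex $V_j$, at an interior angle $\alpha_j\in(0,2\pi)$; indices are cyclic. Let $z(s)$, $s\in\mathbb R/L\mathbb Z$, be the counter-clockwise arc length parametrisation, with $V_j=z(s_j)$ and $I_j=z([s_{j-1},s_j])$. (The convention in \cite{LPPS} is clockwise. A reflection exchanges the two and preserves the spectrum.) Put
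\[
\vartheta_j:=\frac{\pi^2}{4\alpha_j}.
\]

\begin{definition}\label{def:quasi}
The \emph{quasi-eigenvalues} $0\le\sigma_1\le\sigma_2\le\dots$ of $\cP$ are the square roots of the eigenvalues, counted with multiplicity, of the operator $f\mapsto-f''$ on the sides, with the matching conditions
\begin{equation}\label{eq:match}
\sin\vartheta_j\,f(s_j+0)=\cos\vartheta_j\,f(s_j-0),\qquad
\cos\vartheta_j\,f'(s_j+0)=\sin\vartheta_j\,f'(s_j-0).
\end{equation}
\end{definition}

This is the quantum graph of \cite[\S2.5]{LPPS}. In Remark \ref{rem:transfer} we check that it gives the same sequence as the transfer matrices by which quasi-eigenvalues are first introduced there.

\begin{example}
For the unit square, \eqref{eq:match} reads $f(s_j+0)=f'(s_j-0)=0$. The sides decouple, and the quasi-eigenvalues are $(k-\frac12)\pi$, $k\in\mathbb N$, each repeated four times.
\end{example}

\subsection{Main results}
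\begin{theorem}\label{thm:main}
Let $\cP$ be a curvilinear polygon, and let $\varepsilon_0:=\min\{1,\pi/\alpha_1,\dots,\pi/\alpha_n\}-\frac12$. For every $\varepsilon\in(0,\varepsilon_0)$,
\[
\lambda_m=\sigma_m+O(m^{-\varepsilon})\qquad\text{as }m\to\infty .
\]
\end{theorem}

This contains \cite[Theorem 1.4]{LPPS}. There all angles are less than $\pi$, and the admissible exponents are $\varepsilon<\frac12(\min\{\frac32,\pi/\alpha_1,\dots,\pi/\alpha_n\}-1)\le\frac14$. For such polygons our $\varepsilon_0$ equals $\frac12$.

The new ingredient is the following comparison with the disk of the same perimeter.

\begin{theorem}\label{thm:det}
For every curvilinear polygon there is a constant $C$ such that
\[
1\le\left(\frac{L\tau/2}{\sinh(L\tau/2)}\right)^{2}\prod_{m\ge2}\left(1+\frac{\tau^2}{\lambda_m^2}\right)\le C\qquad\text{for all }\tau>0.
\]
\end{theorem}

Quasimodes attach a Steklov eigenvalue to each large quasi-eigenvalue. Every further eigenvalue contributes a factor of order $\tau^2$ to the product. Theorem \ref{thm:det} therefore tells us exactly how many further eigenvalues there are.

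\subsection{Earlier work}
We know of two proofs of the asymptotics. In \cite{LPPS} the indices are matched by cutting the polygon into zigzag domains, lifting transfer matrices to a universal cover, and applying bracketing and transplantation. This reduces the question to the sloshing asymptotics of \cite{sloshing}. The angles $\pi/2k$ need separate treatment, and sides which are curved at a vertex are reached by a deformation controlled by layer potentials. Theorem \ref{thm:det} replaces all of these steps.

Galkowski, Malagutti and Wang \cite{GMW} recently obtained the remainder $O(m^{-1+\delta})$, for every $\delta>0$, for smooth sides and all angles in $(0,2\pi)$. They develop a microlocal scattering theory for Dirichlet-to-Neumann maps on unbounded domains, use it to describe the true eigenfunctions, and fix the indices by deforming the polygon to a smooth domain. Their remainder is better than ours and their setting is more general. Our aim is simplicity: we need no microlocal analysis, no estimates of true eigenfunctions, and no deformation.

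The quasimode half of our proof is a shortened form of the scheme in \cite[\S\S3--4]{LPPS}. From there we take the use of sector solutions, the Taylor expansion of plane waves along curved sides, and the almost orthogonality and clustering arguments. The sector solutions and their representation by Laplace integrals go back to Peters \cite{Pe}, see also \cite{sloshing}. We construct them using a special function of the type introduced by Malyuzhinets \cite{Ma}.

Harmonic conjugation was brought to the Steklov problem by Hersch, Payne and Schiffer \cite{HPS}. The lower bound in Theorem \ref{thm:det} is in the spirit of their inequalities and those of \cite{JS}; given Lemma \ref{lem:sing}, it is an instance of Weyl's inequality between eigenvalues and singular values. We have not found the upper bound in the literature. Its proof uses the complex structure on $H^{1/2}$ familiar from \cite{NS}, and an arc length analogue of the Grunsky kernel, cf.\ \cite{JV}. Infinite products over the $\lambda_m$ and the $\sigma_m$ were compared in \cite{KLPPS}, where the asymptotics serves as an input.

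\subsection{Plan of the paper}
Section \ref{sec:graph} collects elementary facts about the quantum graph. Section \ref{sec:sector} solves the model problem in a sector, and Section \ref{sec:quasimodes} constructs the quasimodes. In Section \ref{sec:enum} we prove Theorem \ref{thm:det}, without using the quasimodes, and deduce Theorem \ref{thm:main}. No result of the papers cited above is assumed.

The letters $C$ and $c$ denote positive constants independent of $m$ and $\tau$, and $X\asymp Y$ means $cY\le X\le CY$. Inserting a vertex of angle $\pi$ changes neither $\lambda_m$ nor $\sigma_m$, so we assume $n\ge2$.

\section{Quasi-eigenvalues. Basic properties}\label{sec:graph}

\subsection{Weyl's law and the determinant}
For $\tau\ge1$ set
\begin{equation}\label{eq:D}
D_\sigma(\tau):=\prod_{m\ge1}\frac{\sigma_m^2+\tau^2}{\sigma_m^2+1}.
\end{equation}

\begin{lemma}\label{lem:graph}
We have $\sigma_m=\pi m/L+O(1)$ and $D_\sigma(\tau)\asymp\er^{L\tau}$.
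\end{lemma}

\begin{proof}
The operator of Definition \ref{def:quasi} is generated by the form $\int(f')^2$ on the space $X$ of real functions in $\bigoplus H^1(I_j)$ which satisfy the first condition in \eqref{eq:match}. The subspace $X_0=\bigoplus H^1_0(I_j)$ has codimension $n$, and the corresponding eigenvalues are $(\pi k/\ell_j)^2$, $k\in\mathbb N$. The first claim follows by the min-max principle.

Give $X$ the squared norm $\int((f')^2+\tau^2f^2)$. The squared Hilbert--Schmidt norm of the embedding $X\to L^2$ is $\sum(\sigma_m^2+\tau^2)^{-1}$. We compute it in a basis adapted to $X=X_0\oplus X_0^\perp$. The contribution of $X_0$ is
\[
\sum_{j=1}^n\sum_{k\ge1}\frac1{(\pi k/\ell_j)^2+\tau^2}=\sum_{j=1}^n\left(\frac{\ell_j\coth\ell_j\tau}{2\tau}-\frac1{2\tau^2}\right).
\]
A unit vector $f\in X_0^\perp$ has the form $A\er^{-\tau(s-s_{j-1})}+B\er^{-\tau(s_j-s)}$ on $I_j$, with $A,B=O(1)$. There $\tau^2f^2-(f')^2=4\tau^2AB\er^{-\tau\ell_j}$, so $2\tau^2\int f^2=1+O(\er^{-c\tau})$. Adding $n$ such contributions, we get
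\[
(\log D_\sigma)'(\tau)=\sum_m\frac{2\tau}{\sigma_m^2+\tau^2}=L+O(\er^{-c\tau}),
\]
and it remains to integrate.
\end{proof}

\subsection{Boundary waves}
Let $f_m$ be real orthonormal eigenfunctions of the graph. For $\sigma_m>0$ put
\begin{equation}\label{eq:W}
W_m:=\er^{-\ir\pi/4}\left(f_m-\ir f_m'/\sigma_m\right),\qquad\Psi_m:=\Re W_m .
\end{equation}
On each side $W_m$ is a constant multiple of $\er^{\ir\sigma_ms}$.

\begin{lemma}\label{lem:orth}
The $W_m$ are uniformly bounded, and $\int\Psi_m\Psi_l\,\dr s=\delta_{ml}+O\left((\sigma_m+\sigma_l)^{-1}\right)$.
\end{lemma}

\begin{proof}
Since $\int f_m'f_l'=\sigma_m^2\delta_{ml}$, we have $\Re\int W_m\overline{W_l}=2\delta_{ml}$. As $|W_m|$ is constant on each side, it is bounded. Integration over each side gives $\int W_mW_l=O((\sigma_m+\sigma_l)^{-1})$. Finally, $2\Psi_m\Psi_l=\Re(W_m\overline{W_l}+W_mW_l)$.
\end{proof}

\begin{remark}\label{rem:transfer}
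Let us compare Definition \ref{def:quasi} with \cite[\S\S2.1--2.3]{LPPS}; this is not needed later. For a real solution of $-f''=\sigma^2f$ on the sides, $\sigma>0$, form $W$ as in \eqref{eq:W} and let $\mathbf c=(W,\overline W)^{\mathsf T}$. Along $I_j$ this vector is multiplied by $\mathtt B_j=\operatorname{diag}(\er^{\ir\ell_j\sigma},\er^{-\ir\ell_j\sigma})$. If $\sin2\vartheta_j\ne0$, then \eqref{eq:match} multiplies $f$ by $\cot\vartheta_j$ and $f'$ by $\tan\vartheta_j$. Equivalently, it multiplies $\mathbf c$ by
\[
\mathtt A_j=\begin{pmatrix}\csc2\vartheta_j&-\ir\cot2\vartheta_j\\ \ir\cot2\vartheta_j&\csc2\vartheta_j\end{pmatrix}.
\]
If this holds at every vertex, $\sigma>0$ thus has multiplicity $\dim\ker(\mathtt A_n\mathtt B_n\cdots\mathtt A_1\mathtt B_1-1)$. Zero occurs, once, exactly when $\prod\cot\vartheta_j=1$, that is, when $\mathtt A_n\cdots\mathtt A_1$ has the eigenvalue $1$.

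At an \emph{exceptional} angle $\alpha_j=\pi/2k$ the graph splits. For even $k$, \eqref{eq:match} is the Dirichlet condition before the vertex and the Neumann condition after it; for odd $k$ it is the reverse. Equivalently, $\mathbf c(s_j-0)\perp\mathbf X$ and $\mathbf c(s_j+0)\parallel\mathbf X$, where $\mathbf X=(\er^{\mp\ir\pi/4},\er^{\pm\ir\pi/4})^{\mathsf T}$ with the upper signs for even $k$. The multiplicity of $\sigma>0$ is then the number of arcs between consecutive exceptional vertices on which these end conditions have a nonzero solution. The multiplicity of zero is the number of Neumann--Neumann arcs, which is half the number of changes in the parity of $k$. These are precisely the rules of \cite{LPPS}.
\end{remark}

\section{The model problem in a sector. Peters solutions}\label{sec:sector}

\subsection{Plane waves at a corner}
Fix $\alpha\in(0,2\pi)$, and put $\beta=\alpha/2$, $\mu=\pi/\alpha$, $\vartheta=\pi^2/(4\alpha)$. In the sector $\Sct=\{|\arg w|<\beta\}$ set
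\[
\zeta_\inn(w):=-\er^{-\ir\beta}w,\qquad\zeta_\out(w):=\er^{\ir\beta}w .
\]
These functions restrict to the counter-clockwise arc length $s$ on the incoming ray $\arg w=\beta$, where $s<0$, and on the outgoing ray $\arg w=-\beta$, where $s>0$. For holomorphic $\Phi$, the Steklov condition on $\Re\Phi$ with $\lambda=1$ is
\begin{equation}\label{eq:bc}
\partial_s\Im\Phi=\Re\Phi\qquad\text{on }\partial\Sct\setminus\{0\}.
\end{equation}

\begin{theorem}\label{thm:sector}
Let $0<\kappa<\min\{1,\mu\}$. For $A,B\in\mathbb R$ let
\begin{equation}\label{eq:amp}
a_\inn=\er^{-\ir\pi/4}(A\sin\vartheta+\ir B\cos\vartheta),\qquad a_\out=\er^{-\ir\pi/4}(A\cos\vartheta+\ir B\sin\vartheta).
\end{equation}
There is a solution $\Phi$ of \eqref{eq:bc}, linear in $(A,B)$, which is holomorphic near $\overline\Sct\setminus\{0\}$ and continuous at $0$, with $\Phi'=O(|w|^{\kappa-1})$ there. It equals $a_\inn\er^{\ir\zeta_\inn}+R$ for $\arg w\ge0$ and $a_\out\er^{\ir\zeta_\out}+R$ for $\arg w<0$, where in each half of the sector
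\begin{equation}\label{eq:R}
|R(w)|+|wR'(w)|\le C(|A|+|B|)\,|w|^{-\kappa}.
\end{equation}
\end{theorem}

\subsection{A functional equation}
Fix $0<\eta<\min\{\beta,\pi-\beta\}$. We work on the Riemann surface of the logarithm, and put $p_0=\er^{-\ir(\beta+\pi/2)}$.

\begin{lemma}\label{lem:h}
There are meromorphic functions $h_\pm$ on $\{|\arg p|\le\beta+\frac\pi2+\eta\}$, real for $p>0$, with the following properties.
\begin{itemize}
\item[(a)] $(1-\ir p)\,h_\pm(\er^{-\ir\beta}p)=\mp(1+\ir p)\,h_\pm(\er^{\ir\beta}p)$.
\item[(b)] $h_\pm(p)=h_\pm(0)+O(|p|^\kappa)$ as $p\to0$ and $h_\pm(p)=h_\pm(\infty)+O(|p|^{-\kappa})$ as $p\to\infty$. The limits are real, and $h_+(0)=0$.
\item[(c)] The only poles are simple poles at $p_0$ and $\overline{p_0}$. For some real $b\ne0$, the residue of $h_\pm(p)/p$ at $p_0$ is $\ir b\,\er^{\mp\ir(\pi/4+\vartheta)}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|\Im x|<\beta+\frac\pi2$ define
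\[
E(x):=\frac12\int_0^\infty\frac{\cos tx-1}{t\sinh(\beta t)\cosh(\pi t/2)}\,\dr t,\qquad h_\pm(\er^x):=\er^{E(x)\pm\mu x/2}.
\]
The function $E$ is even, and real on both coordinate axes. In particular,
\begin{equation}\label{eq:hsym}
h_-(p)=p^{-\mu}h_+(p)=h_+(1/p).
\end{equation}
For real $x$,
\[
E(x-\ir\beta)-E(x+\ir\beta)=\ir\int_0^\infty\frac{\sin tx}{t\cosh(\pi t/2)}\,\dr t=\ir\left(2\arctan\er^x-\frac\pi2\right),
\]
because the last two expressions vanish at $0$ and have derivative $\ir/\cosh x$. Exponentiating and using $\mu\beta=\pi/2$ gives (a).

Equation (a) continues $h_\pm$ to the stated range of arguments. Since $\er^E$ has no zeros in the original strip, the poles are simple and lie exactly at $p_0$ and $\overline{p_0}$. The function $\er^E$ is real on the imaginary axis, so its residue at $x_0=-\ir(\beta+\frac\pi2)$ is $\ir b$ with $b$ real. As $\mu x_0/2=-\ir(\frac\pi4+\vartheta)$, this proves (c).

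Finally, moving the contour to $\Im t=\kappa$ and collecting half of the residue at $t=0$, we find
\[
E'(x)=\frac\ir4\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\er^{\ir tx}\,\dr t}{\sinh(\beta t)\cosh(\pi t/2)}=-\frac\mu2+O(\er^{-\kappa\Re x}),
\]
uniformly in closed substrips. This gives (b) for $h_+$ at infinity in closed subsectors of the original sector, and then in the whole range by (a). The rest of (b) follows from \eqref{eq:hsym}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sector}}
Let the contour $\Gamma$ come from infinity along $\arg p=-\beta-\frac\pi2-\eta$, follow an arc $|p|=\mathrm{const}>1$ counter-clockwise, and return along $\arg p=\frac\pi2+\eta$. For $0\le\arg w\le\beta$ we have $|\er^{wp}|\le\er^{-c|wp|}$ on both rays, and we set
\[
\Phi_\pm(w):=\frac1{2\pi\ir}\int_\Gamma\er^{wp}h_\pm(p)\frac{\dr p}p-h_\pm(0).
\]
If $h_\pm$ is replaced by a constant, the first term equals that constant, by Hankel's formula.

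\emph{Estimates.} For $|w|\le2$, take the arc of radius $4/|w|$ and subtract $h_\pm(\infty)$ from $h_\pm$. By (b), $\Phi_\pm=\mathrm{const}+O(|w|^\kappa)$ and $\Phi_\pm'=O(|w|^{\kappa-1})$. For $|w|\ge2$, subtract $h_\pm(0)$ and shrink the arc to radius $1/|w|$. This crosses only the pole $p_0$, and $wp_0=\ir\zeta_\inn$. On the new contour $|h_\pm(p)-h_\pm(0)|\le C|p|^\kappa$. Hence
\begin{equation}\label{eq:Phipm}
\Phi_\pm=\ir b\,\er^{\mp\ir(\pi/4+\vartheta)}\,\er^{\ir\zeta_\inn}+R_\pm,\qquad|R_\pm|+|wR_\pm'|\le C|w|^{-\kappa}.
\end{equation}

\emph{Boundary condition.} For $w>0$ the first ray of $\Gamma$ can be turned to $\arg p=-\frac\pi2-\eta$. The resulting contour $\Gamma_0$ is symmetric under conjugation, so $\Phi_\pm(w)$ is real. We extend $\Phi_\pm$ to $\Sct$ by $\Phi_\pm(\overline w)=\overline{\Phi_\pm(w)}$.

On the incoming ray, \eqref{eq:bc} says that $\Re(\Phi-\ir\er^{\ir\beta}\Phi')=0$. For $w$ on this ray, turn the second ray of $\Gamma$ by $-\beta$ and substitute $\er^{-\ir\beta}p$ for $p$:
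\[
\Phi_\pm-\ir\er^{\ir\beta}\Phi_\pm'=\frac1{2\pi\ir}\int_{\Gamma_0}\er^{|w|p}(1-\ir p)\,h_\pm(\er^{-\ir\beta}p)\frac{\dr p}p-h_\pm(0).
\]
By (a), for $p>0$ the function $(1-\ir p)h_\pm(\er^{-\ir\beta}p)$ is imaginary for the upper sign and real for the lower one. The same then holds for the whole right-hand side, as $h_+(0)=0$. Thus $\Phi_+$ and $\ir\Phi_-$ satisfy \eqref{eq:bc} on the incoming ray, and by reflection on the outgoing ray.

\emph{Amplitudes.} By \eqref{eq:Phipm} and reflection, the pairs $\er^{\ir\pi/4}(a_\inn,a_\out)$ belonging to $\Phi_+/b$ and $\ir\Phi_-/b$ are $(\ir\er^{-\ir\vartheta},\er^{\ir\vartheta})$ and $(-\ir\er^{\ir\vartheta},\er^{-\ir\vartheta})$. Their half-sum is $(\sin\vartheta,\cos\vartheta)$ and their half-difference is $\ir(\cos\vartheta,\sin\vartheta)$. Real linear combinations give \eqref{eq:amp}. \qed

\section{Quasimodes}\label{sec:quasimodes}

\subsection{Almost holomorphic functions}
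Fix $\varepsilon\in(0,\varepsilon_0)$ and $\kappa\in(\varepsilon+\frac12,\varepsilon_0+\frac12)$. Theorem \ref{thm:sector} applies with this $\kappa$ at every vertex. The goal of this section is the following statement.

\begin{proposition}\label{prop:inj}
There are $m_0$ and a strictly increasing map $\iota:\{m\ge m_0\}\to\mathbb N$ such that $\lambda_{\iota(m)}=\sigma_m+O(m^{-\varepsilon})$.
\end{proposition}

Our quasimodes are real parts of almost holomorphic functions. Let $F=u+\ir v\in H^1(\cP)$, and let $\varphi$ be Lipschitz. Stokes' theorem gives $\int_\cP(v_y\varphi_x-v_x\varphi_y)=-\int_{\partial\cP}v\,\partial_s\varphi\,\dr s$. Since $2\dbar F=(u_x-v_y)+\ir(u_y+v_x)$, it follows that
\begin{equation}\label{eq:green}
\left|\int_\cP\nabla u\cdot\nabla\varphi+\int_{\partial\cP}v\,\partial_s\varphi\,\dr s\right|\le2\|\dbar F\|_{L^2(\cP)}\|\nabla\varphi\|_{L^2(\cP)}.
\end{equation}

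\subsection{Coordinates near sides and vertices}
Along each side put
\[
Z(s+\ir t):=z(s)+\ir tz'(s)-\tfrac12t^2z''(s),\qquad\text{so that}\quad\dbar Z=-\tfrac14t^2z'''(s).
\]
At $t=0$ the differential of $Z$ is a rotation. Hence the inverse map $\zeta=s+\ir t$ is a $C^1$ coordinate near any compact part of the boundary which contains no vertex. It satisfies $t>0$ in $\cP$, and $\dbar\zeta=O(t^2)$.

Now consider a vertex $V_j$. Normalise so that $s_j=0$, $V_j=0$, and the tangent sector is $\Sct$, with $\alpha=\alpha_j$. Take smooth cut-offs $\psi_\inn,\psi_\out$ depending only on $\arg w$. They equal $1$ near the respective rays of $\partial\Sct$ and have disjoint supports in narrow angles around them. Put
\[
Z_j(w):=w+\psi_\inn\cdot\big(Z(\zeta_\inn(w))-w\big)+\psi_\out\cdot\big(Z(\zeta_\out(w))-w\big).
\]
Both brackets are $O(|w|^2)$, with differentials $O(|w|)$. So $Z_j$ is $C^1$ near $0$, with differential $\mathrm{Id}+O(|w|)$, and is a local diffeomorphism. It maps $\partial\Sct$ to $\partial\cP$ preserving arc length, and hence maps $\Sct$ to $\cP$. Its inverse $w_j$ is a coordinate near $V_j$, which we restrict to $|w_j|<1$. With $d(w)=\dist(w,\partial\Sct)$,
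\begin{equation}\label{eq:dbarw}
|\dbar w_j|\le C\,d(w_j)^2/|w_j|.
\end{equation}
Indeed, $\dbar Z_j=O(d^2)$ in narrow angles around the two rays, while elsewhere $d\asymp|w|$ and $\dbar Z_j=O(|w|)$.

\subsection{Gluing}
\begin{lemma}\label{lem:F}
For $\sigma=\sigma_m\ge1$ there is $F=u+\ir v\in H^1(\cP)$, absolutely continuous on $\partial\cP$, such that
\[
\|\dbar F\|_{L^2(\cP)}+\|\partial_sv-\sigma u\|_{L^2(\partial\cP)}\le C\sigma^{-\kappa},
\]
and $\|u-\Psi_m\|_{L^2(\partial\cP)}\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Near a side on which $W_m=a\er^{\ir\sigma s}$, put $F_0=a\er^{\ir\sigma\zeta}$. By \eqref{eq:W}, the conditions \eqref{eq:match} say exactly that $a_\inn=W_m(s_j-0)$ and $a_\out=W_m(s_j+0)$ have the form \eqref{eq:amp}. The coefficients $A,B$ are bounded by Lemma \ref{lem:orth}. Let $\Phi_j$ be the corresponding solution from Theorem \ref{thm:sector}, with remainder $R_j$, and put $F_j=\Phi_j(\sigma w_j)$. Each of $F_0,\dots,F_n$ satisfies $\partial_s\Im F_j=\sigma\Re F_j$ exactly on the boundary.

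Choose smooth cut-offs $\chi_1,\dots,\chi_n$ with disjoint supports in the vertex charts, and with $\chi_j=1$ near $V_j$. Let $\chi_0=(1-\chi_1-\dots-\chi_n)\chi$, where $\chi$ is smooth and equals $1$ near $\partial\cP$. We take the support of $\chi$ so close to $\partial\cP$ that $\zeta$ is defined on $\supp\chi_0$, and that $\zeta-s_j$ equals $\zeta_\inn(w_j)$ or $\zeta_\out(w_j)$ on $\supp\chi_0\cap\supp\chi_j$. On this overlap $F_j-F_0=R_j(\sigma w_j)$. Define
\[
F:=\sum_{j=0}^n\chi_jF_j .
\]
It has the stated regularity because $\Phi_j'=O(|w|^{\kappa-1})$ at $0$. On the boundary, $F-W_m=\sum_{j\ge1}\chi_jR_j(\sigma w_j)$ is bounded and tends to zero away from the vertices. This gives the last claim.

Next,
\begin{equation}\label{eq:cutoff}
\sum_{j=0}^nF_j\nabla\chi_j=O(\sigma^{-\kappa})\qquad\text{uniformly on }\overline\cP .
\end{equation}
Near the vertices the sum vanishes. In the rest of a fixed collar where $\chi=1$, it equals $\sum_{j\ge1}(F_j-F_0)\nabla\chi_j$, and \eqref{eq:R} applies. Outside the collar the plane waves are exponentially small, so each term is $O(\sigma^{-\kappa})$.

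Since $\partial_sv-\sigma u=\Im\sum F_j\partial_s\chi_j$, the boundary estimate follows from \eqref{eq:cutoff}. It remains to bound the terms $\chi_j\dbar F_j$. For $j=0$,
\[
\|\chi_0\dbar F_0\|^2\le C\int_0^\infty\sigma^2t^4\er^{-2\sigma t}\,\dr t\le C\sigma^{-3}.
\]
For $j\ge1$ we have $|\Phi_j'|\le C(\er^{-cd}+|w|^{-1-\kappa})$. By \eqref{eq:dbarw} and the substitution $w=\sigma w_j$,
\[
\|\chi_j\dbar F_j\|^2\le\frac C{\sigma^2}\int_{\Sct\cap\{|w|<\sigma\}}\left(\er^{-2cd}+|w|^{-2-2\kappa}\right)\frac{d^4}{|w|^2}\le\frac C{\sigma^2}\left(1+\sigma^{2-2\kappa}\right)\le C\sigma^{-2\kappa}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:inj}}
By \eqref{eq:green} and Lemma \ref{lem:F},
\[
\left|\int_\cP\nabla u\cdot\nabla\varphi-\sigma\int_{\partial\cP}u\varphi\,\dr s\right|\le C\sigma^{-\kappa}\left(\|\nabla\varphi\|_{L^2(\cP)}^2+\|\varphi\|_{L^2(\partial\cP)}^2\right)^{1/2}
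\]
for Lipschitz $\varphi$, and by density for all $\varphi\in H^1(\cP)$. Let $c_l=\int_{\partial\cP}uu_l\,\dr s$. Testing with finite linear combinations of the $u_l$ and using \eqref{eq:steklov} gives
\[
\sum_l\frac{(\lambda_l-\sigma)^2}{1+\lambda_l}\,c_l^2\le C\sigma^{-2\kappa}.
\]
Put $\mathcal I_m=[\sigma_m-\sigma_m^{-\varepsilon},\sigma_m+\sigma_m^{-\varepsilon}]$. If $\lambda_l\notin\mathcal I_m$, the weight in this sum is at least $\sigma^{-2\varepsilon}/(2+\sigma)$. The sum of $c_l^2$ over such $l$ is therefore $O(\sigma^{1+2\varepsilon-2\kappa})=o(1)$. Thus, in $L^2(\partial\cP)$,
\begin{equation}\label{eq:close}
\dist\big(\Psi_m,\ \operatorname{span}\{u_l:\lambda_l\in\mathcal I_m\}\big)\to0 .
\end{equation}

By Lemma \ref{lem:graph} there is $N$ with $\sigma_{m+N}-\sigma_m\ge1$ for all $m$. So, for large $m_0$, each connected component of $\bigcup_{m\ge m_0}\mathcal I_m$ is made of $k\le N$ intervals with consecutive indices, and has length $O(m^{-\varepsilon})$. Project the corresponding $k$ functions $\Psi_m$ onto the span of the $u_l$ with $\lambda_l$ in this component. By \eqref{eq:close} and Lemma \ref{lem:orth}, the Gram matrix of the projections is close to the identity if $m_0$ is large. The component therefore contains at least $k$ Steklov eigenvalues. Assigning $k$ of them to its quasi-eigenvalues in increasing order defines $\iota$. \qed

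\section{Enumeration. The Steklov determinant}\label{sec:enum}

\subsection{Steklov eigenvalues as singular values}
Theorem \ref{thm:det} is invariant under scaling, so in proving it we take $L=2\pi$. Write $e_k(s)=\er^{\ir ks}$.

Let $\cH$ be the space of complex harmonic functions in $H^1(\cP)$ modulo constants, with the norm $\|\nabla f\|_{L^2(\cP)}$. All adjoints and operator norms below refer to this norm. We identify elements of $\cH$ with their traces $\sum_{k\ne0}\hat f_ke_k$. By the trace theorem for Lipschitz domains, $\cH=H^{1/2}(\partial\cP)/\mathbb C$, and
\begin{equation}\label{eq:equiv}
\|f\|_\cH^2\asymp\sum_{k\ne0}|k|\,|\hat f_k|^2 .
\end{equation}
As $\cP$ is simply connected, $\cH$ is the orthogonal sum of the subspaces $\cH_+$ and $\cH_-$ of holomorphic and antiholomorphic functions. Denote the projections by $\Pi_\pm$. Harmonic conjugation $J=-\ir\Pi_++\ir\Pi_-$ is unitary, and $J^2=-1$.

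Let $S$ be integration along the boundary: $Se_k=e_k/(\ir k)$. By \eqref{eq:equiv} it is a Hilbert--Schmidt operator on $\cH$.

\begin{lemma}\label{lem:sing}
The singular values of $S$ are $1/\lambda_m$, $m\ge2$, and $S^*=-J^{-1}SJ$.
\end{lemma}

\begin{proof}
By \eqref{eq:steklov}, the $u_m$ with $m\ge2$ form an orthogonal basis of $\cH$. So $Tu_m=u_m/\lambda_m$ defines a positive operator $T$. Applying \eqref{eq:green} to the holomorphic function $u_m+\ir Ju_m$ shows that $\partial_s(Ju_m)=\lambda_mu_m$ in the sense of distributions on $\partial\cP$. Hence $S=JT$. It follows that $S^*S=T^2$ and $S^*=-TJ=-J^{-1}SJ$.
\end{proof}

The eigenvalues of $S$ do not depend on the shape of $\cP$. To compare them with the singular values we use the Cayley transform
\[
U:=(1-\tau S)(1+\tau S)^{-1},\qquad Ue_k=\omega_ke_k,\qquad\omega_k=\frac{\ir k-\tau}{\ir k+\tau}.
\]
Since $|\omega_k|=1$, \eqref{eq:equiv} shows that $\|U^{\pm1}\|\le C$ for all $\tau>0$. The main point is that $U$ is almost unitary.

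\begin{proposition}\label{prop:HS}
The Hilbert--Schmidt norm $\|U^*U-1\|_\HS$ is bounded uniformly in $\tau>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:det}, given Proposition \ref{prop:HS}]
Let $S_N$ and $U_N$ be the restrictions of $S$ and $U$ to the invariant subspace spanned by the $e_k$ with $0<|k|\le N$, equipped with the inner product of $\cH$. Then
\[
1+\tau^2S_N^*S_N=(1+\tau S_N)^*\,\frac{1+U_N^*U_N}2\,(1+\tau S_N).
\]
The eigenvalues $\nu_i$ of $U_N^*U_N$ have product $|\det U_N|^2=1$. Therefore
\[
\frac{\det(1+\tau^2S_N^*S_N)}{\prod_{k=1}^N(1+\tau^2/k^2)^2}=\prod_i\frac{1+\nu_i}{2\sqrt{\nu_i}}=\prod_i\left(1+\frac{(\nu_i-1)^2}{4\nu_i}\right)^{1/2}.
\]
As $U_N^*U_N$ is a compression of $U^*U$, we have $\nu_i\ge\|U^{-1}\|^{-2}$ and $\sum(\nu_i-1)^2\le\|U^*U-1\|_\HS^2$. So the right-hand side lies between $1$ and a constant independent of $N$ and $\tau$.

Now let $N\to\infty$. The denominator on the left tends to $(\sinh(\pi\tau)/\pi\tau)^2$. The compressions $S_N^*S_N$ converge to $S^*S$ in trace norm, so by Lemma \ref{lem:sing} the numerator tends to $\prod_{m\ge2}(1+\tau^2/\lambda_m^2)$.
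\end{proof}

\subsection{The logarithmic kernel}
On the torus $(\mathbb R/2\pi\mathbb Z)^2$ set
\[
q(s,t):=\frac{z(t)-z(s)}{\er^{\ir t}-\er^{\ir s}},\qquad r(s,t):=\min_j\max\{|s-s_j|,|t-s_j|\},
\]
where distances are measured on the circle.

\begin{lemma}\label{lem:kernel}
On $\{r>0\}$ there is a bounded continuous branch $\Lambda$ of $\log q$. On each rectangle $I_i\times I_j$ it satisfies $|\nabla\Lambda|\le C/r$ and $|\nabla^2\Lambda|\le C/r^2$.
\end{lemma}

\begin{proof}
On $\{r>0\}$ the function $q$ is continuous and nonzero. Near $(s_j,s_j)$ the quotient $(z(t)-z(s))/(t-s)$ is an average of $z'$. It is thus close to the segment joining $z'(s_j-0)$ and $z'(s_j+0)$, which avoids $0$ because $0<\alpha_j<2\pi$. So $\log q$ has a bounded branch around each such point. If $s$ is not a vertex and $t$ goes once round the circle starting from $s$, the arguments of the numerator and the denominator of $q$ both increase by $\pi$. By the symmetry of $q$, the increments of $\log q$ along both generators of the torus vanish, and a global branch exists.

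On $I_j\times I_j$ the function $q$ is $C^2$ and nonzero, since $z$ is $C^3$ there. If $s$ and $t$ lie on different sides, each arc joining them contains a vertex, so $|z(t)-z(s)|\asymp|\er^{\ir t}-\er^{\ir s}|\ge cr$. The bounds then follow by differentiating the logarithms of the numerator and the denominator separately.
\end{proof}

\subsection{Proof of Proposition \ref{prop:HS}}
\emph{Step 1: reduction to the Cauchy integral.} Lemma \ref{lem:sing} gives $U^*=J^{-1}U^{-1}J$, so
\[
U^*U-1=J^{-1}U^{-1}[J,U],\qquad[J,U]=2\ir\,(\Pi_-U\Pi_+-\Pi_+U\Pi_-).
\]
Complex conjugation commutes with $U$ and exchanges $\cH_+$ and $\cH_-$. It is therefore enough to bound $\|\Pi_-U\Pi_+\|_\HS$.

Let $\cC f$ be the Cauchy integral of $f$ over $\partial\cP$. By the Cauchy--Pompeiu formula,
\[
\cC f(z)=f(z)+\frac1\pi\int_\cP\frac{\dbar f(\xi)}{\xi-z}\,\dr A(\xi),
\]
and the area integral is a bounded operator from $L^2(\cP)$ to $H^1(\cP)$. Hence $\cC$ is a bounded projection of $\cH$ onto $\cH_+$. In other words $\cC\Pi_+=\Pi_+$ and $\Pi_-\cC=0$, and consequently
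\[
\Pi_-U\Pi_+=\Pi_-[U,\cC]\Pi_+ .
\]
It remains to bound $\|[U,\cC]\|_\HS$. Unlike $\Pi_+$, the projection $\cC$ has an explicit kernel.

\emph{Step 2: matrix elements.} For Lipschitz $f$ the boundary values of $\cC f$ are given by the Plemelj formula
\[
\cC f(s)=f(s)+\frac1{2\pi\ir}\int_0^{2\pi}\frac{f(t)-f(s)}{z(t)-z(s)}\,z'(t)\,\dr t .
\]
The same formula with $\er^{\ir s}$ in place of $z(s)$ defines the Riesz projection $\cC_0$. It is diagonal in the basis $e_k$, so it commutes with $U$. Subtracting and integrating by parts, we obtain, for $s$ not a vertex,
\[
(\cC-\cC_0)f(s)=-\frac1{2\pi\ir}\int_0^{2\pi}\Lambda(s,t)f'(t)\,\dr t .
\]
For an integrable function $K$ on the torus write
\[
K_{kl}:=\frac1{4\pi^2}\iint K(s,t)\,\er^{-\ir ks+\ir lt}\,\dr s\,\dr t,\qquad\|K\|_\tau^2:=\sum_{k,l\ne0}|\omega_k-\omega_l|^2|K_{kl}|^2 .
\]
Then $[U,\cC]e_l=-l\sum_k(\omega_k-\omega_l)\Lambda_{kl}e_k$. Computing the Hilbert--Schmidt norm in the equivalent norm \eqref{eq:equiv}, and using $2|kl|\le k^2+l^2$, we get
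\[
\|[U,\cC]\|_\HS^2\le C\sum_{k,l\ne0}|kl|\,|\omega_k-\omega_l|^2|\Lambda_{kl}|^2\le C\left(\|\partial_s\Lambda\|_\tau^2+\|\partial_t\Lambda\|_\tau^2\right).
\]

\emph{Step 3: dyadic decomposition.} Let $K$ be $\partial_s\Lambda$ or $\partial_t\Lambda$. For $\rho=\frac\pi2,\frac\pi4,\frac\pi8,\dots$ let $K^\rho$ equal $K$ where $\rho<r\le2\rho$, and zero elsewhere. Then $K=\sum K^\rho$ in $L^1$.

The function $K^\rho(\cdot,t)$ vanishes unless $t$ is within $2\rho$ of a vertex. It is supported on a bounded number of intervals of length $O(\rho)$. By Lemma \ref{lem:kernel}, it has $L^1$ norm $O(1)$ and total variation $O(1/\rho)$, jumps included. Its $k$th Fourier coefficient is therefore $O(\min\{1,1/(\rho|k|)\})$, and Parseval's identity in $t$ gives
\[
\sum_l|K^\rho_{kl}|^2\le C\min\left\{\rho,\frac1{\rho k^2}\right\}.
\]
The same holds with the roles of $k$ and $l$ exchanged. On the other hand,
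\[
\sum_{k\ne0}|\omega_k-1|^2=\sum_{k\ne0}\frac{4\tau^2}{k^2+\tau^2}\le4\pi\tau,\qquad\sum_{k\ne0}\frac{|\omega_k+1|^2}{k^2}=\sum_{k\ne0}\frac4{k^2+\tau^2}\le\frac{4\pi}\tau .
\]
Using $|\omega_k-\omega_l|\le|\omega_k\mp1|+|\omega_l\mp1|$ with each sign in turn, we conclude that
\[
\|K^\rho\|_\tau^2\le C\min\left\{\rho\tau,\frac1{\rho\tau}\right\},
\]
with $C$ independent of $\rho$. Thus $\|K\|_\tau\le\sum_\rho\|K^\rho\|_\tau$ is dominated by two geometric series, and is bounded uniformly in $\tau$. This proves Proposition \ref{prop:HS}, and with it Theorem \ref{thm:det}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Define $D_\lambda(\tau)$ by \eqref{eq:D} with $\lambda_m$ in place of $\sigma_m$. The eigenvalue $\lambda_1=0$ contributes the factor $\tau^2$. So Theorem \ref{thm:det} and Lemma \ref{lem:graph} give
\begin{equation}\label{eq:compare}
D_\lambda(\tau)\asymp\er^{L\tau}\asymp D_\sigma(\tau),\qquad\tau\ge1 .
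\end{equation}
Let $\iota$ be the map of Proposition \ref{prop:inj}, with $m_0$ so large that all the numbers it matches are positive. The derivative of $x\mapsto\log\frac{x^2+\tau^2}{x^2+1}$ is at most $2/x$ in absolute value. Since $\sigma_m\asymp m$, the logarithms of the factors belonging to $\lambda_{\iota(m)}$ and $\sigma_m$ differ by $O(m^{-1-\varepsilon})$, uniformly in $\tau$. This is summable, so the matched factors can be cancelled in \eqref{eq:compare}:
\[
\prod_{l\notin\operatorname{ran}\iota}\frac{\lambda_l^2+\tau^2}{\lambda_l^2+1}\asymp\prod_{m<m_0}\frac{\sigma_m^2+\tau^2}{\sigma_m^2+1}\asymp\tau^{2(m_0-1)} .
\]
Each factor on the left is at least $1$ and grows like $\tau^2$ as $\tau\to\infty$. Hence $\iota$ omits exactly $m_0-1$ positive integers. As $\iota$ is strictly increasing on $\{m\ge m_0\}$, this forces $\iota(m)=m$ for all large $m$. Proposition \ref{prop:inj} now reads $\lambda_m=\sigma_m+O(m^{-\varepsilon})$. \qed

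\end{document}
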